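\documentclass[aps,pre,twocolumn,floatfix,amsmath]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Statistics of large hulls in the Potts model after a quench from infinite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the large domains of the square lattice $q$-state Potts model with non-conserved order parameter, quenched from infinite to any positive temperature. We prove that, for every $q\geq2$ and at every finite time, the distributions of hull perimeters and of domain masses have exponential tails, as they do in the initial state. The distribution of hull-enclosed areas $A$ decays instead as the exponential of $\sqrt A$. The system is thus never critical, not even in the Ising case, and the time needed to form a spanning domain diverges with the sample size. The mass of a long hull is proportional to its perimeter, while the largest areas are enclosed by sparse domains whose perimeter grows as $\sqrt A$. This fixes the tail exponents that had been fitted in simulations, and shows that the area and perimeter tails cannot be linked by the fitted area--perimeter relation. The proof does not require the dynamics to be monotone.
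\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A system that is cooled suddenly into its ordered phase breaks up into domains of the competing equilibrium states, whose typical size $R(t)$ then grows with time~\cite{Bray}. The distributions of their areas and perimeters describe this pattern in more detail than correlation functions do, since they depend on connectivity at all distances. On the square lattice, a domain is a maximal set of equal spins connected through nearest neighbors, and its mass $M$ is the number of its sites. A site is exterior to a finite domain if it can be joined to infinity by nearest and next-nearest neighbor steps that avoid the domain. The hull perimeter $p$ is the number of exterior nearest neighbors of the domain, and the hull-enclosed area $A$ is the number of sites that are not exterior. Changes of the adjoining domain divide the outer contour into $n$ sides.

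The standard model with several competing states is the ferromagnetic Potts model~\cite{Wu}, whose spins take $q$ values, or colors. For $q=2$, the area distribution observed after a quench from $T_0\to\infty$ is the one obtained by evolving critical percolation with curvature driven dynamics~\cite{Arenzon,Sicilia}. Later simulations indicated that, on the square lattice, the critical state is only reached after a time that grows with the system size~\cite{Blanchard14,Blanchard17}.

The case $q>2$ was studied numerically in Refs.~\cite{Loureiro10,Loureiro12}. Loureiro, Arenzon and Cugliandolo~\cite{Loureiro12} concluded that structures much larger than $R(t)$ retain the statistics and morphology of the initial state. For $T_0\to\infty$ they saw no spanning domain, reported exponential tails, and measured $A\sim p^{\alpha_h}$ with $\alpha_h\simeq1.06$ for large hulls. They fitted the $q=8$ area distribution with
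\begin{equation}
n_h(A,t)\sim (A/R^2)^{a-1}\exp[-b(A/R^2)^c],
\label{eq:gamma}
\end{equation}
finding $c\simeq0.6$. They also noted that the perimeter distribution does not have the parameters that follow from inserting $A\sim p^{\alpha_h}$ in this form.

Rigorous results concern two colors and monotone dynamics. The percolation transition at a fixed time, as a function of the initial magnetization, has been analyzed for the majority rule~\cite{AB,AlvesB}. Alves, Amir, Baldasso and Teixeira~\cite{AABT} proved that it is sharp for Ising Glauber dynamics. Sharpness alone does not tell whether the unbiased quench is critical or subcritical. Moreover, these works rely on monotonicity and on the resulting positive correlations (the FKG inequality), which are not available for $q\geq3$. Without FKG, symmetry and finite energy do not even exclude coexisting infinite clusters in the plane~\cite{HM}, although they do so in the half-plane~\cite{KK}.

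In this paper we determine the tails for $T_0\to\infty$. Let $\cN_t(\cdot)$ be the mean number, per site of the infinite lattice, of domains with a given property at time $t$. We prove that \emph{for every $q\geq2$, every final temperature $T_f>0$ and every $t<\infty$, all domains are almost surely finite, and there are constants $0<\kappa_-\leq\kappa_+<\infty$ such that, for all large $k$,}
\begin{equation}
e^{-\kappa_+k}\leq
\left\{\begin{array}{c}
\cN_t(M\geq k)\\[2pt] \cN_t(p\geq k)\\[2pt] \cN_t(A\geq k^2)
\end{array}\right\}
\leq e^{-\kappa_-k}.
\label{eq:main}
\end{equation}
\emph{For $q\geq3$ the same bounds hold for $\cN_t(n\geq k)$.} The constants depend on $q$, $T_f$ and $t$. At $t=0$ these laws are those of subcritical random percolation~\cite{Grimmett,ACC}. Equation~(\ref{eq:main}) states that coarsening never changes their form, however long it proceeds.

The main work lies in the upper bounds. We add random diagonal connections, a device that goes back to the enhancements of Aizenman and Grimmett~\cite{AG}, and compare their effect with that of the noise in the dynamics. A comparison of this type was made for monotone dynamics in Ref.~\cite{AABT}. The idea of using sharp thresholds in place of the FKG inequality comes from the work of Muirhead, Rivera and Vanneuville on Gaussian fields~\cite{MRV}. What is new here is the comparison for non-monotone dynamics at arbitrary times, and its use to place the quenched system strictly inside the subcritical phase.

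The paper is organized as follows. In Sec.~\ref{sec:model} we define the dynamics and an associated percolation problem. In Sec.~\ref{sec:pivotal} we derive the comparison. In Sec.~\ref{sec:spanning} we use it to show that long connections are rare. In Sec.~\ref{sec:distributions} we obtain Eq.~(\ref{eq:main}) and the relations between areas and perimeters. We conclude in Sec.~\ref{sec:conclusions}.

\section{The model}
\label{sec:model}

\subsection{Dynamics}

The initial colors are independent and uniform on $\{1,\dots,q\}$. Each site has a Poisson clock of unit rate, so that time is measured in Monte Carlo steps. When the clock rings, the site draws a new color from a law that depends on its own color and on those of its four neighbors. We only assume that this rule is invariant under permutations of the colors and symmetries of the lattice, and that each color has probability at least some $\delta>0$.

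The heat-bath rule qualifies, with $\delta=q^{-1}e^{-\Delta/k_BT_f}$, where $\Delta$ is the largest energy change in one flip. So does the Metropolis rule with proposals uniform over the $q$ colors. Omitting the current color from the proposals only rescales time.

We fix $t$ and write $C$ for positive constants that depend only on $q$, $\delta$ and $t$. Let $W_x$ collect the initial color of site $x$, its rings up to time $t$, the uniform random numbers used at these rings, and one further uniform number $U_x\in[0,1]$. The $W_x$ are independent and identically distributed. We shall need two properties of the dynamics.

The first is that information travels slowly. A \emph{chain} of $k$ steps is a self-avoiding nearest neighbor path $x_0,\dots,x_k$ such that $x_1,\dots,x_k$ ring at increasing times before $t$. Counting paths and ordered times gives
\begin{equation}
P(\text{a $k$-step chain starts at $x$})\leq (4t)^k/k!,
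\label{eq:chain}
\end{equation}
and likewise for chains that end at $x$. The final color of $y$ is determined by the $W_x$ at the sites from which a chain leads to $y$, including $y$ itself. Changing the variables in a set $\Lambda$ can alter the color of $y\notin\Lambda$ only if there is a chain from $\Lambda$ to $y$ with $x_1,\dots,x_k\notin\Lambda$. This follows by tracing back the first time at which each site disagrees.

The second is a finite energy property. For a finite set $S$ of sites, let $N(S)$ be the number of rings at the sites of $S$ and at their neighbors. Given all clocks and the final colors outside $S$, each final coloring $\eta$ of $S$ satisfies
\begin{equation}
P(\eta\mid\text{clocks, colors outside }S)\geq\delta^{|S|+N(S)}.
\label{eq:energy}
\end{equation}
Indeed, given the clocks, the probability of a history is a product of one factor $1/q\geq\delta$ per site and one factor in $[\delta,1]$ per ring. Fix the histories outside $S$. A history in $S$ then has conditional weight $w_1w_2$, where $w_1$ collects the factors of the sites of $S$ and $w_2$ those of the rings at their outside neighbors. Since $w_1$ sums to one and $w_2\leq1$, the normalization is at most one. The history that equals $\eta$ at all times has weight at least $\delta^{|S|+N(S)}$. Averaging over the outside histories gives Eq.~(\ref{eq:energy}). On the infinite lattice one applies this to finite sets that contain all the rings on which they depend, and passes to the limit.

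\subsection{An associated percolation problem}

We add a vertex at the center of each plaquette and join it to the four corners. The resulting graph is planar. A site is declared open if it has color 1 at time $t$. A center is open if $U_x<s$, where $x$ is the lower left corner of its plaquette. We write $P_s$ for the law of this configuration. At $s=0$ the open clusters are exactly the domains of color 1.

Distances are measured in the maximum norm. The box $B_r(i)$ contains all vertices within an integer distance $r$ of the site $i$, and $B_r=B_r(0)$. Rectangles have sites as corners, so their boundaries, denoted by $\partial$, consist of sites.

At $s=1/2$, the sites of color 2 together with the closed centers have the same law as the open vertices, and are disjoint from them. A vertical and a horizontal crossing of a square must share a vertex. By rotation invariance,
\begin{equation}
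P_{1/2}(\text{open vertical crossing of }B_\ell)\leq1/2.
\label{eq:half}
\end{equation}

We consider \emph{connection events} $\cE$: an open path joins $X$ to $Z$ inside $D$. Here $D$ is a rectangle, $Z\subset\partial D$, and $X\subset D$ is a box, possibly a single site, at distance at least 12 from $\partial D$. A set of vertices is \emph{pivotal} if $\cE$ holds when they are all opened and fails when they are all closed. Let $\pi_f$ be the probability that the center $f$ is pivotal. The centers are independent of each other and of the colors, so that
\begin{align}
\pi_f&=P_s(\cE\mid f\text{ open})-P_s(\cE\mid f\text{ closed}),\label{eq:pi}\\
\frac{dP_s(\cE)}{ds}&=\sum_f\pi_f .\label{eq:russo}
\end{align}
The \emph{influence} $I_i$ of site $i$ is the probability that $\cE$ is not decided by the other variables, that is, that $0<P_s(\cE\mid W_x,\,x\neq i)<1$.

We use three known results. The first two hold for any event in a product space, with no monotonicity assumption.

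(i) The influence inequality~\cite{BKKKL}, in the form given in Ref.~\cite{GJN}: there is a universal $c_0>0$ such that
\begin{equation}
\sum_iI_i\geq c_0P(\cE)[1-P(\cE)]\ln\frac{1}{\max_iI_i}.
\label{eq:KKL}
\end{equation}

(ii) The OSSS inequality~\cite{OSSS,DRT}: if an algorithm decides $\cE$ by reading the variables one at a time, and reads $W_i$ with probability $\rho_i$, then
\begin{equation}
P(\cE)[1-P(\cE)]\leq\sum_i\rho_iI_i .
\label{eq:OSSS}
\end{equation}
The usual statement has, in place of $I_i$, the smaller probability that resampling $W_i$ changes the outcome.

These inequalities are stated for finitely many variables. To apply them here, one switches off the clocks outside a large box and lets the box grow. Each $I_i$ and $\rho_i$ converges. The $I_i$ are bounded by the probability of a chain from $i$ to $D$, which is summable by Eq.~(\ref{eq:chain}), so both inequalities pass to the limit.

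(iii) The Burton--Keane theorem~\cite{BK}: a translation invariant percolation process on a periodic lattice has at most one infinite cluster if every state of a finite set has positive conditional probability given the rest. By Eq.~(\ref{eq:energy}), this applies for $0<s<1$.

\section{Pivotal plaquettes}
\label{sec:pivotal}

In this section we show that, for every connection event and every $s\in[1/8,1/2]$,
\begin{equation}
I_i\leq C\sum_fe^{-|f-i|}\pi_f ,
\label{eq:compare}
\end{equation}
with $C$ independent of the event and of $s$. It follows that
\begin{equation}
\sum_iI_i\leq C\frac{dP_s(\cE)}{ds},\qquad \max_iI_i\leq C\max_f\pi_f .
\label{eq:compare2}
\end{equation}
The difficulty is that a change at $i$ spreads over a random region, in which it can both open and close sites. We first show that the price of controlling such a region is exponential in its radius only. We then show that large regions are rare enough to pay this price.

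\subsection{Local modifications}
\label{sec:local}

Let $B=B_{2r}(i)$ with $r\geq1$. We construct a set $S\subset B_{2r+7}(i)$ that depends only on $B$ and $\cE$, and has at most $C_0r$ vertices, with $C_0$ universal. It has the following property: \emph{whenever $B$ is pivotal, the states in $S$ can be changed so that a center in $S$ is pivotal.}

Let $Q=B\cap D$. If $Q$ is empty, $B$ is never pivotal. Otherwise let $S_0$ consist of $\partial Q$ and, if $X$ meets $B$, one row of sites of $Q$ that meets $X$. This set is connected. We take $S=\bigcup_{x\in S_0}B_7(x)$.

Consider a path from $X$ to $Z$ in $D$ that meets $B$. Its last vertex in $B$ lies on $\partial Q$, because $Z\subset\partial D$. Its first vertex in $B$ lies on $\partial Q$ or in $X$. Hence closing $S_0$ blocks every such path, and opening $S_0$ allows each of them to be rerouted through $S_0$. If $B$ is pivotal, so is $S_0$. We close $S_0$ and open its sites one by one until $\cE$ holds. The last site opened, $x$, is pivotal.

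It remains to move the pivotal vertex to a center. Let $\Gamma$ be a shortest open path from $X$ to $Z$ in $D$. It passes through $x$, only its ends belong to $X\cup Z$, and two of its vertices are adjacent only if they are consecutive. We close all vertices of $B_7(x)$ that are not on $\Gamma$. Since $\Gamma$ has at least 12 steps, $x$ is followed, in one of the two directions, by five vertices $v_1,\dots,v_5$ that are not ends of $\Gamma$. Any self-avoiding open path from $X$ to $Z$ visits $x$, and is then forced through these five vertices, since they and $x$ have no open neighbors off $\Gamma$. All five are therefore pivotal. There are three cases.

(a) One of them is a center, and we are done.

(b) They are all sites, and three consecutive ones form a right angle. We close the middle one, so that $\cE$ fails. Opening the center of the plaquette that contains the three sites would restore the path. This center is pivotal.

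(c) They are sites on a straight line, say horizontal. Since $v_3\notin X$ and $X$ is a box far from $\partial D$, we can choose a vertical neighbor $y$ of $v_3$ in $D\setminus X$. We close $v_3$, so that $\cE$ fails.

The site $y$, its two horizontal neighbors, and the two centers adjacent to both $y$ and $v_3$ are off $\Gamma$, because each is adjacent to one of $v_2,v_3,v_4$. The other two centers adjacent to $y$ are also off $\Gamma$. Indeed, $\Gamma$ would have to cross such a plaquette along a diagonal, and each diagonal contains $y$ or one of its horizontal neighbors. The only possible open neighbor of $y$ is thus the site opposite to $v_3$. If $y\in Z$, this site is outside $D$, since $v_2,v_4\in D$ prevent $y$ from lying on a vertical side.

We can therefore open $y$ without producing a connection. We then open, one after the other, the two centers adjacent to both $y$ and $v_3$. This joins $v_2$ to $v_4$ and restores $\cE$, so one of the two is pivotal when its turn comes. The construction is complete.

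The existence of a suitable choice of states in $S$ depends only on the configuration outside $S$, and we fix one choice as a function of that configuration. Given this configuration and the clocks, Eq.~(\ref{eq:energy}) shows that the choice is realized with probability at least $(\delta/8)^{|S|}\delta^{N(S)}$. Here $N(S)$ refers to the sites of $S$. For any $K>0$ we obtain
\begin{equation}
P_s\big(B\text{ pivotal},\,N(S)\leq Kr\big)\leq e^{\lambda r}\sum_{f\in S}\pi_f ,
\label{eq:cost}
\end{equation}
where $\lambda=C_0\ln(8/\delta)+K\ln(1/\delta)$.

\subsection{The influence of a site}

Let $V_r$ be the event that $\cE$ is not decided by the variables outside $B_r(i)$, in the same sense as in the definition of $I_i$. These events increase with $r$, and $I_i=P_s(V_0)$.

Let $G_r$ be the event that $N(S)\leq Kr$ and that no chain from $B_r(i)$, with all later sites outside $B_r(i)$, reaches $\partial B_{2r}(i)$. On $G_r$ the variables in $B_r(i)$ cannot affect any vertex outside $B=B_{2r}(i)$. Hence $B$ is pivotal on $V_r\cap G_r$. For $r\geq8$, $G_r$ depends only on the clocks in $B_{3r}(i)$, and is therefore independent of $V_{3r}$. Since $V_r\subset V_{3r}$, Eq.~(\ref{eq:cost}) gives
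\begin{equation}
P_s(V_r)\leq e^{\lambda r}\!\!\sum_{|f-i|\leq3r}\!\!\pi_f+P(G_r^c)\,P_s(V_{3r}).
\label{eq:recursion}
\end{equation}

The variable $N(S)$ is Poisson with mean at most $5C_0tr$. The Chernoff bound and Eq.~(\ref{eq:chain}) yield, for $K>5C_0t$,
\begin{equation}
P(G_r^c)\leq\left(\frac{5eC_0t}{K}\right)^{Kr}+8r\,\frac{(4t)^r}{r!}.
\end{equation}
The decay rate of the first term grows as $K\ln K$, whereas $\lambda$ is linear in $K$. The second term decays faster than any exponential. We can thus choose $K$, and then $r_0\geq8$, such that $P(G_r^c)\leq e^{-3(\lambda+4)r}$ for all $r\geq r_0$.

Iterating Eq.~(\ref{eq:recursion}) along $r_j=3^jr_0$, we find
\begin{equation}
I_i\leq e^{\lambda r_0}\!\!\sum_{|f-i|\leq3r_0}\!\!\pi_f
+\sum_{j\geq1}e^{-4r_j}\!\!\sum_{|f-i|\leq3r_j}\!\!\pi_f .
\end{equation}
In the last sum $e^{-4r_j}\leq e^{-r_j}e^{-|f-i|}$. This proves Eq.~(\ref{eq:compare}).

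\section{Long connections}
\label{sec:spanning}

Let $\theta_\ell(s)$ be the probability that an open path joins the origin to $\partial B_\ell$, with $\theta_0=1$. We first prove that $\theta_\ell(1/4)\to0$. We then lower $s$ further to obtain a rate of decay.

\subsection{Absence of percolation}

The argument is related to Zhang's proof for random percolation~\cite{Grimmett}, with Eq.~(\ref{eq:KKL}) taking the place of FKG. Influences are made small by comparing translates of an event, in the spirit of Refs.~\cite{BKS,MRV}.

Suppose that there is percolation at $s=1/4$. By ergodicity, for all large $m$ the box $B_m$ meets an infinite cluster with probability at least $1/2$. For $\ell\geq10m$ and $m\leq k\leq2m$, let $\cE_k$ be the event that $B_k$ is connected to the top side of
\begin{equation}
D_k=[-\ell-k,\ell+k]\times[-\ell-k,\ell-k]
\end{equation}
inside $D_k$. By symmetry, $B_m$ is connected to the top side of $B_\ell$, inside $B_\ell$, with probability at least $1/8$. Stopping the path when it first reaches the height $\ell-k$ gives $P_{1/4}(\cE_k)\geq1/8$. Stopping paths in the same way shows that the translate of $\cE_k$ by a lattice vector $u$ satisfies
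\begin{equation}
\cE_{k-h}\subset\cE_k+u\subset\cE_{k+h}\qquad\text{for }|u|\leq h.
\label{eq:sandwich}
\end{equation}
In particular, $\cE_k$ increases with $k$.

We claim that, once $m$ is large enough,
\begin{equation}
P_{1/2}(\cE_{2m})>9/10\qquad\text{for all }\ell\geq10m.
\label{eq:likely}
\end{equation}
If this fails for some $\ell$, then $1/8\leq P_s(\cE_k)\leq9/10$ for all $k$ and all $s\in[1/4,1/2]$. Take $h=\lfloor\sqrt m\rfloor$. Choose $s$ uniformly in this interval, and $k$ uniformly among the integers in $[m+h,2m-h]$. The mean of $dP_s(\cE_k)/ds$ is at most 4. The mean of $P_s(\cE_{k+h}\setminus\cE_{k-h})$ is at most $4h/m$, because the sum over $k$ telescopes. By Markov's inequality, some pair $(s,k)$ satisfies
\begin{equation}
\sum_f\pi_f(\cE_k)\leq12,\qquad P_s(\cE_{k+h}\setminus\cE_{k-h})\leq\frac{12h}{m}.
\label{eq:pair}
\end{equation}

By Eq.~(\ref{eq:pi}), the values of $\pi_f$ for two events differ by at most $1/s+1/(1-s)\leq6$ times the probability of their symmetric difference. Translation invariance and Eq.~(\ref{eq:sandwich}) then give, for $|u|\leq h$,
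\begin{equation}
\pi_f(\cE_k)=\pi_{f+u}(\cE_k+u)\leq\pi_{f+u}(\cE_k)+\frac{72h}{m}.
\end{equation}
Averaging over $u$, we get
\begin{equation}
\max_f\pi_f(\cE_k)\leq\frac{12}{(2h+1)^2}+\frac{72h}{m}.
\end{equation}
By Eq.~(\ref{eq:compare2}), the sum of the influences stays bounded while their maximum tends to zero as $m\to\infty$, uniformly in $\ell$. This contradicts Eq.~(\ref{eq:KKL}) and proves Eq.~(\ref{eq:likely}).

We now fix such an $m$ and set $s=1/2$. The translate of $\cE_{2m}$ by $(0,4m)$ provides an open path from $B_{6m}$ to the top side of $B_{\ell+2m}$, inside this box. Its mirror image provides one to the bottom side. Each event has probability above $9/10$.

Almost surely, for $\ell$ large enough, the finite clusters that meet $B_{6m}$ lie inside $B_\ell$. Moreover, by uniqueness, the vertices of the infinite cluster in $B_{6m}$ are connected to each other inside $B_\ell$. For large $\ell$ both statements hold with probability at least $9/10$, and they force the two paths to be joined. The box $B_{\ell+2m}$ is then crossed vertically with probability at least $7/10$, in contradiction with Eq.~(\ref{eq:half}). We conclude that
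\begin{equation}
\lim_{\ell\to\infty}\theta_\ell(1/4)=0 .
\label{eq:noperc}
\end{equation}

\subsection{Decay of the connectivity}

We use the exploration algorithms of Ref.~\cite{DRT}. Let $\ell\geq12$ and $1\leq k\leq\ell$. The $k$th algorithm examines the sites of $\partial B_k$, and then every vertex of $B_\ell$ adjacent to an open vertex already examined. This decides whether the origin is connected to $\partial B_\ell$.

To examine a site, the algorithm reads the variables at all sites from which a chain leads to it. To examine a center, it reads the variable at the lower left corner. We write $i\to v$ if examining $v$ requires $W_i$. By Eq.~(\ref{eq:chain}), $\sum_vP(i\to v)^{1/2}\leq C$.

A vertex $v$ at distance $d\geq2$ from $\partial B_k$ is examined only if a site within distance 1 of $v$ is connected to $\partial B_k$. This has probability at most $9\theta_{\lfloor d\rfloor-1}$. Let $\phi_v\in[0,1]$ be the fraction of the $\ell$ algorithms that examine $v$. Summing over $k$,
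\begin{equation}
\langle\phi_v\rangle\leq C\,\frac{\Sigma_\ell}{\ell},\qquad\Sigma_\ell=\sum_{j=0}^{\ell-1}\theta_j .
\end{equation}
By the Cauchy--Schwarz inequality and $\phi_v^2\leq\phi_v$, the probability of reading $W_i$, averaged over $k$, is at most
\begin{equation}
\sum_v\langle 1_{i\to v}\,\phi_v\rangle\leq\sum_v\sqrt{P(i\to v)\langle\phi_v\rangle}\leq C\sqrt{\Sigma_\ell/\ell}.
\end{equation}
We average Eq.~(\ref{eq:OSSS}) over $k$, and use Eq.~(\ref{eq:compare2}) and $\theta_\ell\leq1/q\leq1/2$. The result is
\begin{equation}
\frac{d\ln\theta_\ell}{ds}\geq\frac1{C_1}\sqrt{\frac{\ell}{\Sigma_\ell}},\qquad \frac18\leq s\leq\frac14,
\label{eq:diff}
\end{equation}
with $C_1$ independent of $\ell$ and $s$.

This inequality can be integrated by an iteration like Menshikov's~\cite{Menshikov,Grimmett}. Let $g_0$ be the inverse of a large integer, and $s_0=1/4$. By Eq.~(\ref{eq:noperc}) there is $\ell_0\geq12$ with $\theta_{\ell_0}(s_0)\leq g_0$. Define
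\begin{equation}
\begin{gathered}
g_{j+1}=g_j^3,\qquad \ell_{j+1}=\ell_j/g_j,\\
s_{j+1}=s_j-3C_1\sqrt{2g_j}\,\ln(1/g_j).
\end{gathered}
\end{equation}
If $g_0$ is small enough, all the $s_j$ exceed $1/8$.

Suppose that $\theta_{\ell_j}(s_j)\leq g_j$. For $s\leq s_j$ we then have $\Sigma_{\ell_{j+1}}\leq\ell_j+g_j\ell_{j+1}=2g_j\ell_{j+1}$. Integrating Eq.~(\ref{eq:diff}) from $s_{j+1}$ to $s_j$ gives $\theta_{\ell_{j+1}}(s_{j+1})\leq g_j^3=g_{j+1}$. The bound therefore holds for all $j$. Since $g_j\ell_j^2$ does not depend on $j$,
\begin{equation}
\theta_{\ell_j}(0)\leq\theta_{\ell_j}(s_j)\leq g_0\ell_0^2/\ell_j^2 .
\label{eq:decay}
\end{equation}
At $s=0$ no diagonal connection is left, so this is a statement about the Potts domains themselves. In particular, they are all finite.

\section{Area and perimeter distributions}
\label{sec:distributions}

Each row and each column that meets a domain contains two sites of its hull perimeter, and all sites outside its bounding rectangle are exterior. Also, each site of the domain has four bonds. Hence
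\begin{equation}
2\sqrt A\leq p\leq4M,\qquad n\leq4M .
\label{eq:geom}
\end{equation}

\subsection{Upper bounds}

Equation~(\ref{eq:decay}) is turned into an exponential bound by a standard block argument. We tile the sites with translates of $B_\ell$. The block centered at $i$ is called bad if a path of a single color joins it to $\partial B_{2\ell}(i)$, or if a chain inside $B_{3\ell}(i)$ joins $\partial B_{3\ell}(i)$ to $B_{2\ell}(i)$. In the absence of such a chain, the colors in $B_{2\ell}(i)$ are determined by the variables in $B_{3\ell}(i)$. Being bad thus depends only on these variables. Its probability is
\begin{equation}
\epsilon\leq8q\ell\,\theta_\ell(0)+24\ell\,(4t)^\ell/\ell!,
\end{equation}
which tends to zero along the sequence $\ell_j$. We fix $\ell$ such that $4e\,\epsilon^{1/9}<1/e$.

Let $M_0$ be the mass of the domain of the origin, and suppose that $M_0\geq k>(4\ell)^2$. Every block met by this domain is bad. There is then a connected set of $j=\lceil k/(2\ell+1)^2\rceil$ bad blocks that includes the block of the origin. The number of such sets of blocks is at most $(4e)^j$. Each contains at least $j/9$ blocks whose indices agree modulo 3 in both directions, and these are independent. Therefore
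\begin{equation}
\cN_t(M\geq k)\leq P(M_0\geq k)\leq e^{-k/(2\ell+1)^2}.
\label{eq:mass}
\end{equation}
By Eq.~(\ref{eq:geom}), each of the conditions $p\geq k$, $A\geq k^2$ and $n\geq k$ implies $M\geq k/4$. This proves all the upper bounds in Eq.~(\ref{eq:main}).

\subsection{Lower bounds}

A prescribed pattern on $j$ sites is present at time $t$ with probability at least $(e^{-t}/q)^j$. It is enough that it be there initially and that none of these sites ring.

Take a straight rod of $k$ sites of color 1, whose $2k+2$ neighbors have other colors. This domain has $M=k$ and $p=2k+2$. If $q\geq3$, we let the neighbors along one side alternate between colors 2 and 3, so that $n\geq k$.

For the area, take the boundary of a $k\times k$ square in color 1, with its inner and outer neighbors in color 2. This pattern involves at most $12k$ sites, and the domain has $A=k^2$.

Different positions of a pattern give different domains. The lower bounds in Eq.~(\ref{eq:main}) follow, with $\kappa_+=12(t+\ln q)$.

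They also hold, with another $\kappa_+$, for any equilibrium initial state at $T_0>0$, since a pattern then still has an initial probability that is at least exponential in its size. A purely exponential tail in $A$ is thus also excluded for $q>4$ and $T_0=T_c$.

\subsection{Areas and perimeters}

Choose $K'\geq1$ such that $\kappa_-K'\geq\kappa_++1$. By Eq.~(\ref{eq:main}), for large $k$ the domains with $M\geq K'k$ make up a fraction at most $e^{-k}$ of those with $p\geq k$, and also of those with $A\geq k^2$. Combining this with Eq.~(\ref{eq:geom}), we find two different morphologies.

Among the hulls with $p\geq k$, all but a fraction $e^{-k}$ satisfy
\begin{equation}
p/4\leq M\leq K'p .
\label{eq:long}
\end{equation}
The exponent that relates mass and perimeter is exactly 1. This agrees with the value $1.06$ of Ref.~\cite{Loureiro12}, measured in a range where masses and enclosed areas are close to each other.

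Among the hulls with $A\geq k^2$, all but a fraction $e^{-k}$ satisfy
\begin{equation}
2\sqrt A\leq p\leq4K'\sqrt A,\qquad M\leq K'\sqrt A .
\label{eq:wide}
\end{equation}
For these hulls $\alpha_h=2$, and the domain occupies a vanishing fraction of the area that it encloses. The rest is filled by embedded domains, whose effect on the area distribution was already noticed for $q=3$ in Ref.~\cite{Loureiro10}.

It follows that Eq.~(\ref{eq:gamma}) can describe the limit $A\to\infty$ only if $c=1/2$. The corresponding exponent for perimeters must be 1. A one-to-one relation $A\sim p^{\alpha_h}$ would force $\alpha_hc=1$, so no such relation with $\alpha_h<2$ can hold for all large hulls. Since these statements are asymptotic, they leave room for the fitted values as effective exponents in a finite range.

\subsection{Finite samples}

For fixed $\ell$, the probability $\epsilon$ is continuous in time, since a block can change its status only when one of finitely many clocks rings. By compactness, a bound of the form~(\ref{eq:mass}) holds uniformly on any interval $[0,t]$.

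Consider a periodic $L\times L$ lattice and $k=\lceil C\ln L\rceil$. The event $M_0\geq k$ depends only on the colors in $B_k$. These agree with the colors on the infinite lattice unless a chain of $\lfloor L/4\rfloor$ steps ends in $B_k$. We sum over the $L^2$ sites, and over the configurations seen just before each update and at the final time, whose mean number is $tL^2+1$.

For $C$ large enough, the probability that a domain of more than $C\ln L$ sites appears at any time up to $t$ therefore tends to zero as $L\to\infty$. The time at which the first spanning domain forms thus diverges with $L$, in probability, for every $q\geq2$. For $q=2$ and $T_f>0$, this proves the divergence observed in Refs.~\cite{Blanchard14,Blanchard17}.

\section{Conclusions}
\label{sec:conclusions}

We showed that the large domains of the square lattice Potts model, quenched from infinite temperature, keep the subcritical statistics of the initial state at all finite times. This holds for every $q\geq2$ and every $T_f>0$. Perimeters, masses and, for $q\geq3$, numbers of sides have exponential tails. Hull-enclosed areas have a stretched exponential tail with exponent $1/2$. For this initial condition, the persistence of the tails reported in Ref.~\cite{Loureiro12} is thereby established, and their form is corrected.

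Selecting hulls by their perimeter gives domains whose mass is proportional to $p$. Selecting them by their area gives sparse domains with $A$ of order $p^2$. The two tails can therefore not be converted into each other with $\alpha_h\simeq1.06$. In the Ising case, the power law seen in simulations must be cut off at a finite, time-dependent scale.

Several questions remain open. The proof gives no estimate of $\kappa_-$ at long times, and hence neither its scaling with $R(t)$ nor the exponent of the percolation time. Equation~(\ref{eq:long}) concerns the mass, and we have not proved that $A$ itself is of order $p$ for a typical long hull. Finally, the upper bounds use both thermal noise and independent initial spins, so they do not cover $T_f=0$ or correlated initial states, in particular the critical ones.

\end{document}
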